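\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\tl}{\tilde\lambda}
\newcommand{\db}{\partial_{\bar p}}

\title{\bf\boldmath Exact solution of the non-Abelian Thirring model at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the bosonized non-Abelian Thirring model at large $N$ for all values of the 't Hooft coupling. The left level $k_L$ is fixed and the ratio $\kappa=k_R/N\geqslant0$ is arbitrary. We obtain in closed form the $\beta$-function, all correlators of the left current and the two-point function of the driving operator. For $\kappa>0$ the flow ends at a fixed point whose central charge and exponents are those of the expected chiral coset. For $\kappa=0$ this point is absent. At equal levels we extend the three-loop correlators of Li and Siampos to all loops, and to the next order in $1/N$ for the driving operator. This settles their truncation conjecture: the $\beta$-function is quadratic to all orders in a suitable scheme, but the anomalous dimensions do not truncate in any such scheme.
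\end{abstract}

\section{Introduction and motivation}

There are few interacting field theories in which correlation functions can be followed along a whole renormalization group flow. Many of the known examples are large $N$ limits, beginning with the Gross--Neveu model~\cite{GN}. Here we study in such a limit the current--current deformation
\begin{equation}
\label{action}
S_E=S_{\rm CFT}+\frac{\lambda}{\pi}\int d^2z\,O\,,\qquad O=J^a\bar J^a\,,
\end{equation}
known as the bosonized non-Abelian Thirring model. At $\lambda=0$ the left currents obey
\begin{equation}
J^a(z_1)J^b(z_2)=\frac{\delta_{ab}}{z_{12}^2}+\frac{f_{abc}J^c(z_2)}{\sqrt{k_L}\,z_{12}}+\cdots\,,
\end{equation}
and the right currents obey the same algebra at level $k_R\geqslant k_L$. We use the conventions of~\cite{LS}: $[t_a,t_b]=f_{abc}t_c$, $\Tr(t_at_b)=\delta_{ab}$, $f_{acd}f_{bcd}=-c_G\delta_{ab}$ and $d^2z=dx\,dy$. For $G=SU(N)$, $c_G=2N$.

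When both levels are much larger than $c_G$, the $\beta$-function is known to all orders in $\lambda$~\cite{Kutasov,LeClair,GSS},
\begin{equation}
\label{largek}
\beta^\lambda:=\frac{d\lambda}{d\ln\mu^2}=-\frac{c_G}{2\sqrt{k_Lk_R}}\,\frac{\lambda^2(\lambda-\lambda_0)(\lambda-\lambda_0^{-1})}{(1-\lambda^2)^2}\,,\qquad \lambda_0=\sqrt{\frac{k_L}{k_R}}\,.
\end{equation}
For $k_L<k_R$ the flow is expected to end at the CFT
\begin{equation}
\label{coset}
\left(\frac{G_{k_L}\times G_{k_R-k_L}}{G_{k_R}}\right)_{L}\times\big(G_{k_R-k_L}\big)_{R}\,.
\end{equation}
This was proposed for $SU(2)$ by Andrei, Douglas and Jerez, who supported it with the thermodynamic Bethe ansatz~\cite{ADJ}; see~\cite{LeClair,GSS} for general $G$.

Li and Siampos~\cite{LS} recently considered the opposite regime, $c_G\to\infty$ at fixed $k_L=k_R=k$ and $\tl=c_G\lambda/k$. From the two-point functions at three loops they found
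\begin{equation}
\label{LSresult}
\beta^{\tl}=-\frac{\tl^2}{2}+O(\tl^5)\,,\qquad
\gamma_O=-2\tl+O(\tl^4)\,,\qquad
\gamma_J=\frac{k}{c_G}\big(\tl^2+\tl^3+O(\tl^4)\big)\,,
\end{equation}
with no sign of the fixed point of Dashen and Frishman~\cite{DF}. They suggested that all three series truncate, and left three-point functions and unequal levels as open problems. At level zero the $\beta$-function has been computed to four loops~\cite{LW,Bykov}. At level one, a quadratic $\beta$-function and a mass gap are the classic large $N$ results of~\cite{GN}.

Our aim is to solve the model in the wider limit
\begin{equation}
\label{limit}
c_G\to\infty\,,\qquad k_L\,,\quad \tl=\frac{c_G\,\lambda}{\sqrt{k_Lk_R}}\,,\quad \kappa=\frac{2k_R}{c_G}\quad\text{fixed}\,,
\end{equation}
which reduces to that of~\cite{LS} at $\kappa=0$. Everything is expressed through one function $B(s)$, defined by
\begin{equation}
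\label{Bintro}
s=m^2\int_0^{B(s)}db\;b^{\kappa}e^{b}\,,
\end{equation}
where $m$ is the dynamical scale. The main results are the two-point function \eqref{OOexact} of $O$, the $n$-point functions \eqref{npoint} of $J$ and the $\beta$-function \eqref{beta}. For $\kappa>0$ they describe the whole flow to an interacting fixed point, and we recover from them the central charge and exponents of \eqref{coset}. At equal levels they give all the terms omitted in \eqref{LSresult}.

The method has well-known antecedents. A limit of the type \eqref{limit} selects non-crossing graphs in the multichannel Kondo model~\cite{CR}. The Dyson equations of that problem reduce to solvable differential equations~\cite{MH,Florens}, and our system \eqref{ode} turns out to have the same form. Similar reductions occur in planar Yukawa models~\cite{BN} and in Chern--Simons matter theories~\cite{CS}. The terms of first order in $\kappa$ are bubble chains, familiar from the $1/N$ expansion of the Gross--Neveu model~\cite{MM,Liu}. To our knowledge, the solution of \eqref{action} at $\kappa>0$ and the summation of its ladder graphs at non-zero momentum are new.

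Section~\ref{sec:background} identifies the leading graphs and solves the Dyson equations. Sections~\ref{sec:O} and~\ref{sec:J} treat the composite operator and the currents. Section~\ref{sec:beta} extracts the renormalization group functions, and section~\ref{sec:end} concludes. The appendices contain the integrals we use, a proof of spectral positivity and two checks.

\section{Background}
\label{sec:background}

In this section we rewrite the model with fermions and compute their propagators in the limit \eqref{limit}. We take $G=SU(N)$ and set $g=\tl/2$, so that $\lambda=g\sqrt{k_Lk_R}/N$ and $\kappa=k_R/N$.

\subsection{Fermionic description}

We realize the currents as $\sqrt{k_L}\,J^a=\psi^\dagger t_a\psi$ and $\sqrt{k_R}\,\bar J^a=\chi^\dagger t_a\chi$, with $k_L$ flavors of left-movers $\psi$ and $k_R$ flavors of right-movers $\chi$ in the fundamental representation~\cite{Witten}. The flavor and $U(1)$ sectors of the fermions commute with these currents. We may therefore add a product of $U(1)$ currents to $O$, completing $SU(N)$ to $U(N)$, without changing the correlators of $J^a$ and $\bar J^a$. The two-point function of $O$ changes only at relative order $N^{-2}$. The Fierz identity then gives
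\begin{equation}
\label{HS}
S_E=\int\frac{d^2z}{\pi}\Big(\psi^\dagger\bar\partial\psi+\chi^\dagger\partial\chi+\frac Ng\tr\sigma^\dagger\sigma+\psi^\dagger\sigma\chi+\chi^\dagger\sigma^\dagger\psi\Big)\,,
\end{equation}
where the auxiliary field $\sigma$ is a color singlet and a $k_L\times k_R$ matrix in flavor.

We regulate with a cutoff $\Lambda$ on the momenta of $\psi$ and $\sigma$. It preserves rotations and $U(N)\times U(k_L)\times U(k_R)$. The only marginal interactions with these symmetries are $O$ and the decoupled $U(1)$ term. Hence this scheme differs from conformal perturbation theory only by a reparametrization of $\lambda$ and by the normalization of operators.

\subsection{A 't Hooft limit}

Each field in \eqref{HS} carries two indices, so Feynman graphs are ribbon graphs. A connected vacuum graph with $V$ lines of $\sigma$ has $2V$ vertices and $3V$ edges. Let it have genus $h$, and $n_c$, $n_L$, $n_R$ loops of color, left flavor and right flavor. Then $n_c+n_L+n_R-V=2-2h$, and its weight is
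\begin{equation}
\label{weight}
\Big(\frac gN\Big)^VN^{n_c}k_L^{n_L}k_R^{n_R}=g^V\,N^{2-2h}\Big(\frac{k_L}{N}\Big)^{n_L}\Big(\frac{k_R}{N}\Big)^{n_R}\,.
\end{equation}
The limit \eqref{limit} keeps $h=0$, $n_L=1$ and every $n_R$. All vertices then lie on one closed chain of alternating $\psi$ and $\sigma$ lines. The chain bounds a disc, in which the $\chi$ lines are bare, non-crossing chords.

For orthogonal and symplectic groups the Fierz identity has an extra twisted term and the ribbons are unoriented. The spherical graphs are the same, with $N\to c_G/2$ and the overall $N^2$ replaced by $\dim G$. Non-orientable graphs are suppressed by $1/N$. Our leading-order results therefore hold for all classical groups.

\subsection{Dyson equations}

We use complex momenta, with
\begin{equation}
f(z)=\int\frac{d^2p}{\pi}\,e^{\bar p\bar z-pz}\hat f(p)\,,\qquad s=|p|^2\,.
\end{equation}
The transforms of $1/z$ and $1/\bar z$ are $1/\bar p$ and $-1/p$. Write the full propagators as $\langle\psi\psi^\dagger\rangle=\Delta(z)$ and $\langle\sigma\sigma^\dagger\rangle=D(z)/N$, with $\hat\Delta=1/F$ and $\hat D=1/B$.

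In an irreducible self-energy graph the first and last vertices are joined by one chord. Otherwise the graph could be cut just after the end of its first chord. Under this chord sits a full propagator of the other field. The corrections to the two inverse propagators are thus $-\kappa D(z)/\bar z$ and $-\Delta(z)/\bar z$, that is
\begin{equation}
\label{dyson}
F(p)=\bar p+\frac{Y_0}{p}+\kappa\int_{|q|<\Lambda}\frac{d^2q}{\pi}\frac{1}{(p-q)B(q)}\,,\qquad
B(p)=\frac1g+\int_{|q|<\Lambda}\frac{d^2q}{\pi}\frac{1}{(p-q)F(q)}\,.
\end{equation}
We have allowed for a constant background $\sigma_0$ with $\sigma_0\sigma_0^\dagger=Y_0\mathbf 1$. Its equation of motion is $B(0)\sigma_0=0$, and $Y_0=0$ in perturbation theory.

Equations \eqref{dyson} also have a meaning at finite coupling. Integrating out $\chi$ leaves a vector model of $\psi$ and $\sigma$ with a bilocal quartic interaction, and they are its large $N$ saddle point equations. As usual, we take the vacuum to be a homogeneous and isotropic saddle with $B>0$ for $s>0$.

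Put $F=Y(s)/p$ and $B=B(s)$. The angular integrals \eqref{angular} turn \eqref{dyson} into
\begin{equation}
\label{radial}
Y(s)=Y_0+s+\kappa\int_0^s\frac{ds'}{B(s')}\,,\qquad B(s)=\frac1g-\int_s^{\Lambda^2}\frac{ds'}{Y(s')}\,.
\end{equation}
Differentiating, we find
\begin{equation}
\label{ode}
Y'=1+\frac\kappa B\,,\quad B'=\frac1Y\,,\qquad\text{or}\qquad \db F=1+\frac\kappa B\,,\quad \db B=\frac1F\,.
\end{equation}
Hence $Y'/Y=(1+\kappa/B)B'$ and $Y=m^2B^\kappa e^B$ for some constant $m^2>0$. If $B(0)$ were positive, then $Y_0=Y(0)$ would be positive too, contradicting $B(0)\sigma_0=0$. So $B(0)=0$, and integrating $ds=Y\,dB$ gives the unique solution
\begin{equation}
\label{solution}
\boxed{\;s=m^2\int_0^{B}db\;b^\kappa e^b\,,\qquad Y=m^2B^\kappa e^B\,,\qquad B(\Lambda^2)=\frac1g\,.\;}
\end{equation}
The cutoff enters only through $m$. We can therefore remove it and regard $g=1/B(\mu^2)$ as the renormalized coupling. The large $s$ expansion of \eqref{solution} is the perturbative series, because \eqref{ode} has a unique formal solution with $B(\mu^2)=1/g$ in which $B$ and $Y/s$ are polynomial in $\ln s$ at each order.

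The limiting behaviors are
\begin{equation}
\label{asympt}
\frac sY\to1\,,\quad B\simeq\ln s\quad(s\to\infty)\,;\qquad
\frac sY\simeq\nu B\,,\quad B\simeq\Big(\frac{s}{\nu m^2}\Big)^{\nu}\quad(s\to0)\,;\qquad
\nu:=\frac1{1+\kappa}\,.
\end{equation}
For $\kappa=0$ we recover the massive saddle of~\cite{GN}, with $Y=s+m^2$. For $\kappa>0$ there is no condensate. Appendix~\ref{app:pos} shows that both propagators then have positive spectral representations, so there is no Landau pole or tachyon.

\section{Composite operator}
\label{sec:O}

In this section we compute the two-point function of $O$ at all momenta. We take $\kappa>0$ until section~\ref{sec:Oequal}.

\subsection{Ladder equations}

It is convenient to use the renormalization group invariant operator $\Theta=\beta^\lambda O$. It is the trace of the stress tensor, normalized so that $\bar\partial T=\partial\Theta$. Varying the coupling locally in \eqref{action} and in \eqref{HS} shows that, up to contact terms,
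\begin{equation}
\Theta=Z\,N\tr\sigma^\dagger\sigma\,,\qquad Z=\frac{d(1/g)}{d\ln\Lambda^2}=\frac{\Lambda^2}{Y(\Lambda^2)}\,.
\end{equation}
By \eqref{asympt}, $Z\to1$ as $\Lambda\to\infty$ at fixed $m$.

Switch on a source of momentum $P$ for $\Theta$, and define
\begin{equation}
p_{1,2}=p\pm\frac P2\,,\qquad s_i=|p_i|^2\,,\qquad F_i=F(p_i)\,,\qquad B_i=B(s_i)\,,\qquad Q=|P|^2\,.
\end{equation}
Let $u(p)$ and $v(p)$ be the first-order changes of the inverse propagators of $\psi$ and $\sigma$. Linearizing the Dyson equations gives
\begin{equation}
\label{ladder}
u(p)=-\kappa\int\frac{d^2q}{\pi(p-q)}\,\frac{v}{B_1B_2}(q)\,,\qquad
v(p)=Z-\int\frac{d^2q}{\pi(p-q)}\,\frac{u}{F_1F_2}(q)\,.
\end{equation}
These equations sum the ladders with $\chi$ rungs. The Fourier transform of $\langle\Theta(z)\Theta(0)\rangle$ is minus the response of $\langle\Theta\rangle$, so in the continuum limit it is
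\begin{equation}
\label{Pidef}
\Pi(Q)=k_Lk_R\int\frac{d^2p}{\pi}\,\frac{v}{B_1B_2}\,,
\end{equation}
up to a polynomial in $Q$. Applying $\db$ to \eqref{ladder}, we obtain
\begin{equation}
\label{dbar}
\db u=-\frac{\kappa\,v}{B_1B_2}\,,\qquad \db v=-\frac{u}{F_1F_2}\,.
\end{equation}

At $P=0$ the source only shifts $\ln m^2$, so $u=(sY'-Y)/p$ and $v=sB'$. The vertices approach these values for $|p|\gg|P|$. Equations \eqref{ladder} are also invariant under $p\to-p$, $u\to-u$. We therefore need the solution of \eqref{dbar} with
\begin{equation}
\label{bc}
v\ \text{bounded and even}\,,\qquad u\ \text{odd}\,,\qquad v\to1\,,\quad u/|p|\to0\quad\text{as}\quad|p|\to\infty\,.
\end{equation}

\subsection{Exact vertex}

By \eqref{ode}, one solution of \eqref{dbar} is
\begin{equation}
u_0=F_1-F_2\,,\qquad v_0=B_1-B_2\,.
\end{equation}
This is the Ward identity of the left $U(1)$ current. It does not obey \eqref{bc}, but it allows us to reduce the order of the system. Set
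\begin{equation}
\label{ansatz}
v=w\,v_0\,,\qquad u=w\,u_0-\frac{\bar P}{v_0}\,.
\end{equation}
Both equations \eqref{dbar} then become
\begin{equation}
\label{weq}
\db w=\frac{\bar P}{F_1F_2\,v_0^2}=\bar P\,p_1p_2\,\frac{B_1'B_2'}{(B_1-B_2)^2}\,.
\end{equation}
The right-hand side has a double pole on the line $s_1=s_2$. We isolate it using
\begin{equation}
\db\,\frac{s_1+s_2}{2(s_1-s_2)}=\frac{\bar P\,p_1p_2}{(s_1-s_2)^2}\,.
\end{equation}
The remainder is $\bar P\omega$, where
\begin{equation}
\label{omega}
\omega=p_1p_2\left[\frac{B_1'B_2'}{(B_1-B_2)^2}-\frac1{(s_1-s_2)^2}\right]=\partial_{\bar p_1}\partial_{\bar p_2}\varphi\,,\qquad
\varphi:=\ln\frac{B_1-B_2}{s_1-s_2}\,.
\end{equation}
Since $B'>0$, the functions $\varphi$ and $\omega$ are smooth across the line. Thus \eqref{weq} is solved by
\begin{equation}
\label{wsol}
w=\frac{s_1+s_2}{2(s_1-s_2)}+\bar P\,H(p)\,,\qquad H(p)=\int\frac{d^2q}{\pi}\,\frac{\omega(q)}{p-q}\,.
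\end{equation}
It remains to check that this is the required solution.

\paragraph{Regularity.} We have $v=e^\varphi\big[\tfrac12(s_1+s_2)+\bar PH\,(s_1-s_2)\big]$, which is smooth across $s_1=s_2$. So is $u=-F_1F_2\,\db v$. Near $p_i=0$, \eqref{asympt} gives $\omega=O(|p_i|^{2\nu-1})$ and $F_i=O(|p_i|^{1-2\nu})$ with $0<\nu<1$. Hence $H$ and $v$ are bounded there and $u=o(1/|p_i|)$, so no delta functions arise in \eqref{dbar}.

\paragraph{Behavior at infinity.} For large $p$,
\begin{equation}
\omega=\frac{p^2}{6}\{B,s\}+O(|p|^{-4})\,,
\end{equation}
where $\{B,s\}=O(s^{-2})$ is the Schwarzian derivative. We apply \eqref{angular} to the first term, which has zero angular average, and expand the Cauchy kernel in the rest. This gives
\begin{equation}
\label{Hasympt}
H=-\frac p6\int_s^\infty ds'\,\{B,s'\}+\frac{\Omega}{p}+o\Big(\frac1{|p|}\Big)\,,\qquad
\Omega=\lim_{\Lambda\to\infty}\int_{|q|<\Lambda}\frac{d^2q}{\pi}\,\omega\,.
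\end{equation}
Therefore $v\simeq sB'\to1$ and $u/|p|\to0$. Since $\omega$ is even in $p$, $v$ is even and $u$ is odd. Thus \eqref{bc} holds.

\paragraph{Uniqueness.} Let $(u,v)$ be the difference of two solutions. By \eqref{dbar}, $uv_0-vu_0$ is holomorphic in $p$, with removable singularities at $p_i=0$. At infinity $u_0\to\bar P$ and $v_0=O(1/|p|)$, so this function tends to zero and vanishes identically. The functions $u_0$ and $v_0$ have no common zero, because $u_0=\bar P\,Y(s_1)/s_1$ on the line $v_0=0$. Hence $(u,v)=f\cdot(u_0,v_0)$ with $f$ entire and $f=o(|p|)$, so $f$ is constant. As $u_0$ is even and $u$ is odd, $f=0$.

\subsection{Two-point function}

Restrict \eqref{Pidef} to $|p|<\Lambda$. By \eqref{dbar} and \eqref{stokes} it becomes a boundary term,
\begin{equation}
\Pi=-c_0\,[\,p\,u\,]_\Lambda\,,\qquad c_0:=\frac{2k_L\dim G}{c_G}\simeq Nk_L\,,
\end{equation}
where $[\,\cdot\,]_\Lambda$ is the average over the circle $|p|=\Lambda$. From \eqref{ansatz} and \eqref{wsol},
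\begin{equation}
u=\left(\frac{s_1+s_2}{2}\,\frac{F_1-F_2}{s_1-s_2}-\frac{\bar P}{B_1-B_2}\right)+\bar P\,H\,u_0\,.
\end{equation}
The bracket is smooth and of order $|p|$ at large $p$, with a Taylor expansion in $P/p$ and $\bar P/\bar p$. It contributes a polynomial of degree one in $Q$, plus terms that vanish as $\Lambda\to\infty$. In the last term $u_0\to\bar P$, so by \eqref{Hasympt} its contribution to $[pu]_\Lambda$ tends to $\bar P^2\Omega$.

To evaluate $\Omega$, write $\omega=\big(\tfrac14\db^2-\partial_{\bar P}^2\big)\varphi$. The first term integrates to $\tfrac14[p\,\db\varphi]_\Lambda$. This tends to zero, because $p\,\db\varphi=p^2B''/B'+O(|p|^{-2})$ and $p^2$ averages to zero. The second term gives $\Omega=-P^2\Phi''(Q)$, where $\Phi$ is the integral of $\varphi$. Up to contact terms we arrive at
\begin{equation}
\label{OOexact}
\boxed{\;\Pi(Q)=c_0\,Q^2\,\Phi''(Q)\,,\qquad
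\Phi(Q)=\int\frac{d^2p}{\pi}\,\ln\frac{B\big(|p+\frac P2|^2\big)-B\big(|p-\frac P2|^2\big)}{|p+\frac P2|^2-|p-\frac P2|^2}\,.\;}
\end{equation}
The integral is over a large disc, whose radius drops out of $\Phi''$. Two independent checks are given in appendix~\ref{app:checks}.

\subsection{Central charges}

The integral $\Omega$ is dominated by $|p|\sim|P|$. For $Q\to0$ we may therefore replace $B$ by $s^\nu$. For $Q\to\infty$ we may replace it by $\ln s$, which is the case $\nu\to0$ of the same calculation.

Write $s_{1,2}=s+Q/4\pm\delta$, where $\delta={\rm Re}(p\bar P)$ and $\delta^2$ has angular average $sQ/2$. For $s\gg Q$ the angular average of $\varphi$ is
\begin{equation}
\ln B'+Q\left(\frac{B''}{4B'}+\frac{sB'''}{12B'}\right)+O\Big(\frac{Q^2}{s^2}\Big)\,.
\end{equation}
For $B=s^\nu$ the bracket equals $(\nu^2-1)/(12s)$. By dimensional analysis, $\Phi$ is then $\frac{\nu^2-1}{12}\,Q\ln(\Lambda^2/Q)$ plus a polynomial of degree one in $Q$. Hence
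\begin{equation}
\label{limits}
\lim_{Q\to\infty}12\,Q\,\Phi''=1\,,\qquad \lim_{Q\to0}12\,Q\,\Phi''=1-\nu^2\,.
\end{equation}

Now write the Fourier transform of $\langle TT\rangle$ as $\frac1{12}c(Q)P^3/\bar P$, so that $c(Q)$ is the left central charge at a fixed point. The conservation law gives $Q\,c(Q)=12\,\Pi(Q)$ up to a polynomial. The polynomial is fixed by requiring that $c(Q)$ be bounded and tend to the WZW value $c_0$ in the ultraviolet. Thus
\begin{equation}
\label{cfun}
c(Q)=12\,c_0\,Q\,\Phi''(Q)\,,\qquad c_{\rm IR}=c_0\left(1-\frac1{(1+\kappa)^2}\right)\,.
\end{equation}
The coset in \eqref{coset} has central charge $c_{k_L}+c_{k_R-k_L}-c_{k_R}$, with $c_k=2k\dim G/(2k+c_G)$. In the limit \eqref{limit} this is exactly $c_{\rm IR}$, although the coset played no role in the derivation. For $k_L=1$ it is the central charge $N(1-\nu^2)$ of the $W_N$ minimal models in their 't Hooft limit~\cite{GG}.

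\subsection{Equal levels}
\label{sec:Oequal}

We now set $k_L=k_R=k$ and, as in~\cite{LS}, take $N\to\infty$ in each coefficient of the perturbative series. At leading order $u=0$, $v=1$ and $B=1/g+\ln(s/\mu^2)$. Equation \eqref{Pidef} gives $\langle\Theta\Theta\rangle=k^2D(z)^2$, with $\Theta=-g\lambda O$.

To transform to position space, write $1/B=\int_0^\infty dt\,e^{-t/g}(s/\mu^2)^{-t}$ and use \eqref{fourier}. Define $\epsilon=e^{-\gamma_E}/\mu$ and $L=\ln(\epsilon^2/|z|^2)$, and let
\begin{equation}
\label{borel}
\begin{split}
\mathcal B[f]&=\int_0^\infty dt\;e^{-t(2/\tl+L)}\,R(t)\,f(t)\,,\\
R(t)&=e^{-2\gamma_Et}\,\frac{\Gamma(1-t)}{\Gamma(1+t)}=\exp\sum_{n\geqslant1}\frac{2\zeta(2n+1)}{2n+1}\,t^{2n+1}\,.
\end{split}
\end{equation}
Here $\mathcal B[f]$ stands for the series in $\tl$ obtained by expanding $e^{-tL}Rf$ in $t$ and integrating term by term. Then $D=\mathcal B[t]/|z|^2$, and to all loops
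\begin{equation}
\label{OOequal}
\begin{split}
\langle O(z)O(0)\rangle&=\frac{\dim G}{|z|^4}\,\frac{16}{\tl^4}\,\mathcal B[t]^2\\
&=\frac{\dim G}{|z|^4}\Big(1-2\tl L+\frac52\tl^2L^2-\frac52\tl^3L^3+4\zeta(3)\tl^3+\cdots\Big)\,.
\end{split}
\end{equation}
All the logarithms agree with~\cite{LS}. The scheme-dependent constant is $4\zeta(3)$ here and $\frac{10}3\zeta(3)$ there.\footnote{The constant comes from the chain $\pi^{-3}\int\prod|z_{i,i+1}|^{-2}$ with three integrated points, whose $\zeta(3)$ coefficient in $D$ is $16$. With the rules of appendices A and C.1 of~\cite{LS}, that coefficient is $16$ if the middle point is integrated last and $12$ otherwise. The average over the six orders is $40/3$, which accounts for the ratio $5/6$.}

\section{Current correlators}
\label{sec:J}

In this section we express the current correlators through the propagator $\Delta(z)$, the Fourier transform of $p/Y(s)$.

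\subsection{All multiplicities}

An insertion of $J^a$ places $t_a$ on the color loop adjacent to a $\psi$ line. Each color loop that carries generators loses its factor of $N$. At leading order all insertions therefore lie on one color loop, which means that no chord separates any two of them. The chords then only dress the segments between consecutive insertions. The connected correlators at separated points are
\begin{equation}
\label{npoint}
\boxed{\;\langle J^{a_1}(z_1)\cdots J^{a_n}(z_n)\rangle_c=-k_L^{1-n/2}\sum\Tr\big(t_{a_{i_1}}\cdots t_{a_{i_n}}\big)\,\Delta(z_{i_1i_2})\cdots\Delta(z_{i_ni_1})\,,\;}
\end{equation}
where the sum runs over the $(n-1)!$ cyclic orderings. Since $\Delta$ is odd, the first two cases are
\begin{equation}
\label{twothree}
\langle J^a J^b\rangle=\delta_{ab}\,\Delta(z_{12})^2\,,\qquad
\langle J^aJ^bJ^c\rangle=\frac{f_{abc}}{\sqrt{k_L}}\,\Delta(z_{12})\Delta(z_{13})\Delta(z_{23})\,.
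\end{equation}

By appendix~\ref{app:pos}, $z\Delta(z)$ decreases strictly from $1$ to $0$ as $|z|$ grows. For $\kappa=0$ it equals $2m|z|K_1(2m|z|)$ and decays exponentially. For $\kappa>0$, \eqref{asympt} and \eqref{fourier} give the power law
\begin{equation}
\label{power}
z\Delta(z)\simeq\nu\,\frac{\Gamma(1+\nu)}{\Gamma(1-\nu)}\,\big(\nu m^2|z|^2\big)^{-\nu}\,,\qquad m|z|\gg1\,.
\end{equation}

The other two-point functions follow from the conservation law $\sqrt{k_L}\,\bar\partial J+\sqrt{k_R}\,\partial\bar J=0$. Write the transforms of $\langle JJ\rangle$ and $\langle\bar J\bar J\rangle$ as $A(Q)P/\bar P$ and $\bar A(Q)\bar P/P$. Then $k_R\bar A-k_LA$ is a constant, equal to $k_R-k_L$ in the ultraviolet. Since $A(0)=0$, the infrared level of the right current is $k_R-k_L$, as in \eqref{coset}.

\subsection{Equal levels}

Every interacting graph has $n_R\geqslant1$. By \eqref{weight}, the term of order $1/N$ in $\langle JJ\rangle$ is therefore the term of first order in $\kappa=2k/c_G$ in \eqref{twothree}. From \eqref{radial},
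\begin{equation}
\label{firstorder}
\frac sY=1-\kappa\int_0^\infty dt\,\frac{e^{-t/g}}{1-t}\Big(\frac{s}{\mu^2}\Big)^{-t}+O(\kappa^2)\,.
\end{equation}
Using \eqref{fourier}, we find to all loops
\begin{equation}
\label{JJequal}
\langle J^a(z)J^b(0)\rangle=\frac{\delta_{ab}}{z^2}\left(1-\frac{4k}{c_G}\,\mathcal B\Big[\frac1{1-t}\Big]\right)\,.
\end{equation}
The $L$-independent terms are a finite normalization of $J$. The others begin with $\frac k{c_G}\big(\tl^2L+\tl^3L-\frac12\tl^3L^2\big)$, which is eq.~(5.4) of~\cite{LS}.

Conservation maps a term $|z|^{2t}/z^2$ in $\langle JJ\rangle$ to $\frac t{1-t}|z|^{2t-2}$ in $\langle J\bar J\rangle$. Hence, for $z\neq0$,
\begin{equation}
\label{JJbar}
\langle J^a(z)\bar J^b(0)\rangle=-\frac{\delta_{ab}}{|z|^2}\,\frac{4k}{c_G}\,\mathcal B\Big[\frac t{(1-t)^2}\Big]
=-\frac{\delta_{ab}}{|z|^2}\,\frac k{c_G}\Big(\tl^2+\tl^3(2-L)+\cdots\Big)\,.
\end{equation}
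This agrees with eqs.~(4.7) and (4.11) of~\cite{LS}.

\section{Anomalous Dimensions and Beta Functions}
\label{sec:beta}

In this section we first give the exact $\beta$-function and its fixed point, and then return to equal levels. As in~\cite{LS,GSS}, anomalous dimensions are read off from the two-point functions,
\begin{equation}
\label{gammadef}
\gamma_J=\partial_L\ln\big(z^2\langle JJ\rangle\big)\big|_{L=0}\,,\qquad
\gamma_O=\partial_L\ln\big(|z|^4\langle OO\rangle\big)\big|_{L=0}=2\,\partial_{\tl}\beta^{\tl}+\beta^{\tl}\partial_{\tl}\ln\mathcal G\,,
\end{equation}
where $\mathcal G$ is the Zamolodchikov metric.

\subsection{The exact flow}

Differentiating $g=1/B(\mu^2)$ at fixed $m$ gives $dg/d\ln\mu^2=-g^2\mu^2/Y(\mu^2)$. We insert \eqref{solution} and substitute $b=1/g-t$, obtaining
\begin{equation}
\label{beta}
\boxed{\;\beta^{\tl}=-\frac{\tl^2}{2}\int_0^{2/\tl}dt\;e^{-t}\Big(1-\frac{\tl\,t}{2}\Big)^{\kappa}\,.\;}
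\end{equation}
Its perturbative series is
\begin{equation}
\label{betaseries}
\beta^{\tl}\sim-\frac{\tl^2}{2}\sum_{n\geqslant0}\kappa(\kappa-1)\cdots(\kappa-n+1)\Big(-\frac{\tl}2\Big)^n\,.
\end{equation}
The integral in \eqref{beta} is positive, so the flow covers the whole range $0<\tl<\infty$ without meeting a fixed point. Its endpoint depends on $\kappa$.

For $\kappa=0$ we have $\beta^{\tl}=-\frac12\tl^2\big(1-e^{-2/\tl}\big)$, which is quadratic to all orders. The current correlators decay exponentially, so the endpoint is the massive phase of~\cite{GN}. There is no critical point of the Dashen--Frishman type.

For $\kappa>0$ the endpoint is critical. A coupling that is regular there is $g'=g/(1+\kappa g)$, for which $1/g'=B+\kappa$. By \eqref{asympt}, its $\beta$-function has a simple zero at $g'=1/\kappa$ with slope $\nu$. Together with \eqref{power}, this gives the infrared values
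\begin{equation}
\label{exponents}
\gamma_O^*=\gamma_J^*=\frac{2}{1+\kappa}\,.
\end{equation}
For the CFT \eqref{coset}, the operator identification of~\cite{ADJ,GSS} makes both equal to twice the weight of the adjoint primary of $G_{k_R-k_L}$. This is $2c_G/(2k_R-2k_L+c_G)$, which tends to \eqref{exponents}.

The solution also joins the semiclassical regime. For $\kappa\to\infty$ at fixed $\kappa g$, the integral in \eqref{beta} tends to $1/(1+\kappa g)$. Then $dg'/d\ln\mu^2=-g'^2(1-\kappa g')$, which is \eqref{largek} for $k_L\ll k_R$.

\subsection{Equal levels and the truncation conjecture}

Inserting \eqref{OOequal} and \eqref{JJequal} in \eqref{gammadef}, with $\mathcal B$ evaluated at $L=0$, we complete \eqref{LSresult} to all orders:
\begin{equation}
\label{allorders}
\boxed{\;
\begin{aligned}
\beta^{\tl}&=-\tfrac12\tl^2\,,\\
\gamma_O&=-2\,\frac{\mathcal B[t^2]}{\mathcal B[t]}=-2\tl-6\zeta(3)\tl^4-45\zeta(5)\tl^6+\cdots\,,\\
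\gamma_J&=\frac{4k}{c_G}\,\mathcal B\Big[\frac t{1-t}\Big]=\frac k{c_G}\Big(\tl^2+\tl^3+\tfrac32\tl^4+\big(3+2\zeta(3)\big)\tl^5+\cdots\Big)\,.
\end{aligned}\;}
\end{equation}
The Taylor coefficients of $R$ are non-negative. Hence the coefficient of $\tl^{n+1}$ in $c_G\gamma_J/k$ is at least $n!/2^{n-1}$ for $n\geqslant1$, and this series diverges.

No other scheme with a quadratic $\beta$-function restores the truncation. To see this we use the dependence of the correlators on $|z|$, which is scheme independent. Put $\ell=2/\tl+L$. In any such scheme the running coupling at distance $|z|$ is $2/(\ell+C)$ for some constant $C$.
\begin{itemize}
\item If $\gamma_O$ were exactly $-2\tl$, then $|z|^4\langle OO\rangle$ would be proportional to $(\ell+C)^{-4}$. By \eqref{OOequal} it is proportional to $\ell^{-4}+32\zeta(3)\ell^{-7}+\cdots$. The absence of an $\ell^{-5}$ term forces $C=0$, and the $\ell^{-7}$ term is then a contradiction.
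\item If $\gamma_J$ were a polynomial, the order $1/N$ term of $z^2\langle JJ\rangle$ would be a polynomial in $1/(\ell+C)$. Its expansion in $1/\ell$ would converge, whereas that of \eqref{JJequal} diverges factorially.
\end{itemize}
One can make the anomalous dimensions simple by rescaling the operators with functions of the coupling. The same series then reappear in the finite parts of the correlators.

\subsection{The $1/N$ correction}

For $SU(N)$ the solution also determines the next order at equal levels. Consider first a parity-symmetric scheme. By \eqref{weight}, each perturbative coefficient of $\beta^{\tl}$ and of $\langle OO\rangle/\dim G$ is a series in $k_L/N$, $k_R/N$ and $N^{-2}$, symmetric in the first two variables. Through order $1/N$ it can therefore depend only on $(k_L+k_R)/N$. So the model at equal levels agrees to this order with the limit \eqref{limit} at $\kappa=2k/N$.

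We apply to both theories the reparametrization that takes the latter to our scheme. Expanding \eqref{betaseries} to first order in $\kappa=4k/c_G$ then gives
\begin{equation}
\label{NLO}
\beta^{\tl}=-\frac{\tl^2}2+\frac k{c_G}\sum_{n\geqslant0}\frac{n!}{2^n}\,\tl^{n+3}+O(N^{-2})\,.
\end{equation}
The $n=0$ term is the universal two-loop coefficient of \eqref{largek}, and the others depend on the scheme. The scheme-independent statement is that, to all orders in perturbation theory and up to contact terms,
\begin{equation}
\label{PiNLO}
\Pi(Q)=\frac{k^2}{\kappa}\,Q^2\Phi''(Q)\Big|_{\kappa=2k/N}+O(N^{-2})\,.
\end{equation}

\section{Conclusions and Outlook}
\label{sec:end}

We solved the bosonized non-Abelian Thirring model in the limit \eqref{limit}. Our findings are the following.
\begin{itemize}
\item The correlators \eqref{OOexact} and \eqref{npoint} and the $\beta$-function \eqref{beta} are determined at every coupling by the function \eqref{Bintro}.
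\item At this order in $N$, an interacting infrared fixed point exists if and only if $\kappa>0$. Its central charge, level and exponents are those of \eqref{coset}.
\item At equal levels the all-loop results are \eqref{allorders}, with the $1/N$ corrections \eqref{NLO} and \eqref{PiNLO}. The truncation suggested in~\cite{LS} holds for the $\beta$-function in our scheme and fails for the anomalous dimensions.
\end{itemize}

The perturbative statements hold order by order in $\tl$. Those at finite coupling rest on the standard large $N$ assumption that the homogeneous saddle dominates. We have matched the infrared data listed above, but not the full operator content of \eqref{coset}.

The full spectrum of singlet bilinears should follow from \eqref{dbar} with general sources, to which the same reduction of order applies. A second question is the order $N^{-2}$ at equal levels. It involves the planar graphs with $n_L=n_R=2$ and the torus graphs, and the latter would extend the non-planar four-loop term of~\cite{LW,Bykov} to all loops.

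\appendix

\section{Integrals}

Expanding $1/(p-q)$ separately for $|q|<|p|$ and $|q|>|p|$ gives, for $n\geqslant1$,
\begin{equation}
\label{angular}
\int\frac{d^2q}{\pi}\frac{f(|q|^2)}{p-q}=\frac1p\int_0^sds'f(s')\,,\qquad
\int\frac{d^2q}{\pi}\frac{q^nf(|q|^2)}{p-q}=-p^{n-1}\int_s^\infty ds'f(s')\,.
\end{equation}
Green's theorem on a disc reads
\begin{equation}
\label{stokes}
\int_{|p|<\Lambda}\frac{d^2p}{\pi}\,\db f=[\,p\,f\,]_\Lambda\,.
\end{equation}
The Fourier transform of a function of $s$ is $\int_0^\infty ds\,J_0(2\sqrt s\,|z|)\hat f(s)$, and multiplication by $\bar p$ or $-p$ acts as $\bar\partial$ or $\partial$. The standard Bessel integrals then give
\begin{equation}
\label{fourier}
s^{-t}\to\frac{\Gamma(1-t)}{\Gamma(t)}\,|z|^{2t-2}\,,\qquad
\frac{s^{-t}}{\bar p}\to\frac{\Gamma(1-t)}{\Gamma(1+t)}\,\frac{|z|^{2t}}{z}\,,\qquad
\frac{p}{s+M^2}\to\frac{2M|z|K_1(2M|z|)}{z}\,.
\end{equation}

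\section{Spectral positivity}
\label{app:pos}

We show that for $\kappa>0$ the functions $1/Y$ and $1/B$ have K\"all\'en--Lehmann representations with positive measures.

\paragraph{Proof:} By \eqref{solution}, $B$ is a convergent series in $s^\nu$ near $s=0$. Fix $0<\theta<\pi$, put $s=re^{i\theta}$, and let $\mathcal C$ be the sector $0<\arg x<\theta$. For small $r=r_0$ we have $\arg B\simeq\nu\theta$ and $\arg Y\simeq(1-\nu)\theta$, so $B$ and $Y$ lie in $\mathcal C$. Along the ray,
\begin{equation}
\frac{dB}{dr}=\frac{e^{i\theta}}{Y}\,,\qquad \frac{dY}{dr}=e^{i\theta}+\kappa\,\frac{e^{i\theta}}{B}\,.
\end{equation}
The sector is a convex cone and is preserved by $x\to e^{i\theta}/x$. Both derivatives therefore lie in $\mathcal C$ as long as $B$ and $Y$ do. It follows that $B$ stays in $B(r_0)+\overline{\mathcal C}$ and $Y$ stays in $Y(r_0)+\overline{\mathcal C}$. These sets are at a positive distance from the boundary of $\mathcal C$, so the derivatives are bounded and the solution exists for all $r$.

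Thus $1/Y$ and $1/B$ are analytic off the negative real axis and have negative imaginary part in the upper half-plane. They are positive on the positive axis and vanish at $+\infty$. These properties characterize the Stieltjes transforms of positive measures on $[0,\infty)$. \hfill$\square$

\medskip
In particular, by \eqref{fourier},
\begin{equation}
\frac1{Y(s)}=\int\frac{d\rho(M^2)}{s+M^2}\,,\qquad z\Delta(z)=\int d\rho(M^2)\,2M|z|\,K_1(2M|z|)\,.
\end{equation}
The limits \eqref{asympt} of $s/Y$ show that $\rho$ has total weight one and no atom at $M=0$. Since $xK_1(x)$ decreases strictly from $1$ to $0$, so does $z\Delta(z)$.

\section{Two checks of the $OO$ correlator}
\label{app:checks}

\paragraph{Weak coupling.} To first order in $\kappa$, the perturbative expansion of \eqref{OOexact} must reduce to $k_Lk_RD^2$. Choose units in which $B=\ln s+\delta B$, with $\delta B=O(\kappa)$. From \eqref{firstorder}, $s\,\delta B'=-\kappa\int_0^\infty dt\,s^{-t}/(1-t)$. Therefore, with $t=t_1+t_2$,
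\begin{equation}
\delta\varphi=\frac{\delta B_1-\delta B_2}{\ln s_1-\ln s_2}=-\kappa\int_0^\infty dt_1\,dt_2\,\frac{s_1^{-t_1}s_2^{-t_2}}{t(1-t)}\,.
\end{equation}
The integral over $p$ is proportional to $Q^{1-t}$, on which $Q^2\partial_Q^2$ acts as $-t(1-t)$. Hence, up to contact terms,
\begin{equation}
c_0\,Q^2\delta\Phi''=k_Lk_R\int\frac{d^2p}{\pi}\,\frac1{\ln s_1\,\ln s_2}\,,
\end{equation}
which is the transform of $k_Lk_RD^2$.

\paragraph{The massive limit.} For $\kappa\to0$ at fixed $m$ we have $B=\ln(1+s/m^2)$. With $y=s+m^2+Q/4$,
\begin{equation}
\varphi=-\ln y+\frac{\delta^2}{3y^2}+\frac{13\,\delta^4}{90\,y^4}+\cdots\,.
\end{equation}
The angular averages of $\delta^2$ and $\delta^4$ are $sQ/2$ and $3s^2Q^2/8$. The coefficient of $Q^2/m^2$ in $\Phi$ is then $\frac1{32}-\frac1{24}+\frac{13}{720}=\frac{11}{1440}$, so $\Phi''(0)=11/(720\,m^2)$.

In the Gross--Neveu saddle the same correlator is instead given by the exchange of one radial mode of $\sigma$~\cite{GN}. With $\xi=\sqrt{1+4m^2/Q}$, it reads
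\begin{equation}
\Pi=\frac{2c_0\,m^2}{\xi\ln\frac{\xi+1}{\xi-1}}=c_0\Big(m^2-\frac Q{12}+\frac{11\,Q^2}{720\,m^2}+\cdots\Big)\,.
\end{equation}
The linear term corresponds to $c_{\rm IR}=0$, as in \eqref{cfun} at $\kappa=0$. The quadratic term agrees with \eqref{OOexact}.

\end{document}
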